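\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,bbm,titlesec,enumitem,xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremintro}{Theorem}
\newtheorem*{corollaryintro}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\C}{\mathcal{C}}
\newcommand{\ZC}{\mathcal{Z}(\mathcal{C})}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\one}{\mathbbm 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}

\titleformat{\section}[runin]
  {\normalfont\large\bfseries}{\thesection.}{1em}{}
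\titlespacing{\section}{0pt}{1.5ex plus .1ex minus .2ex}{1em}

\title{Primes not dividing the dimension of a spherical fusion category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\C$ be a spherical fusion category with global dimension $D$. A.\ Schopieray bounded the twisted Galois sums of $1/D$ and deduced that global dimensions do not accumulate below $\sqrt5$. We prove an exact statement at each odd prime $q$ not dividing $D$: for every $\sigma\neq1$ in the inertia group at $q$, the number $1-D/\sigma(D)$ is, up to sign, the dimension of a simple object of the Drinfeld center. As an application, consider the dimensions whose field has prime degree or prime conductor and which are not divisible by some odd ramified prime. Those of degree at least three have no limit point, and the quadratic ones can accumulate only at square roots of integers. With no hypothesis on $D$, we extend the finiteness range from $\sqrt5$ to $7/3$.
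\end{abstract}

\vspace{5 mm}

\section{Introduction}\label{sec:intro}

Write $X_s$ for the set of global dimensions of spherical fusion categories over $\mathbb C$. The question of whether $X_s$ is discrete goes back to \cite{ENO,Oremarks}. V.\ Ostrik showed that $1$ is isolated in $X_s$, and with P.\ Etingof determined $X_s$ below $\frac45\sqrt3$ \cite{Oremarks}. Recently A.\ Schopieray \cite[Theorem 5.1]{Sch} proved that every $D\in X_s$ satisfies
\begin{equation}\label{eq:sch}
\Bigl|\sum_{\sigma\in\Gal(\Q(D)/\Q)}\frac{\chi(\sigma)}{\sigma(D)}\Bigr|^2\leq\frac1{\ff(\chi)}
\end{equation}
for each character $\chi$ of $\Gal(\Q(D)/\Q)$, where $\ff(\chi)$ is the conductor. He deduced that $X_s\cap[1,c]$ is finite for $c<\sqrt5$. From $\sqrt5$ onward, \eqref{eq:sch} no longer keeps the other conjugates of $D$ bounded. Already the numbers $D_m=\sqrt5(1-\phi^{-2m})$, with $\phi$ the golden ratio, all satisfy it.

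Our main result is an exact counterpart of \eqref{eq:sch}. We say that a rational prime $q$ \emph{divides} $D$ if $D/q$ is an algebraic integer.

\begin{theoremintro}[Theorem~\ref{thm:main}]
Let $\C$ be a spherical fusion category of global dimension $D$, and let $q$ be an odd prime not dividing $D$. For every $\sigma\neq1$ in the inertia group of $q$ in $\Gal(\Q(D)/\Q)$, there is a simple object $X$ of the Drinfeld center $\ZC$ such that
\begin{equation}
\frac1D-\frac1{\sigma(D)}=\pm\frac{\dim(X)}{D}.
\end{equation}
In particular, the left side is the reciprocal of an algebraic integer.
\end{theoremintro}

The hypothesis holds at the ramified prime of the Yang--Lee category, of $\C(\mathfrak{sl}_2,q-2)_{\mathrm{ad}}$, and of the even parts of the 2D2 and extended Haagerup subfactors. The conclusion can fail when $q$ divides $D$ just once (Section~\ref{sec:example}). For quadratic $D$ and $\chi\neq1$, the theorem says that the left side of \eqref{eq:sch} is the reciprocal of an integer. In higher degree it produces a unit equation, and this gives finiteness with no restriction on the size of $D$. Let $X_s^\circ$ be the set of $D\in X_s$ such that $\Q(D)$ has prime degree or prime conductor, and some odd prime ramified in $\Q(D)$ does not divide $D$.

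\begin{corollaryintro}[Corollaries~\ref{cor:quadratic}, \ref{cor:odd} and \ref{cor:limit}]
Let $c\geq1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Only finitely many $D\in X_s^\circ\cap[1,c]$ have degree at least $3$.
\item If $D\in X_s^\circ$ is quadratic and smaller than its conjugate, then $D=\sqrt n\,(1-\varepsilon^{-1})$ for a positive integer $n$ and a unit $\varepsilon>1$ of $\Q(\sqrt n)$. Every limit point of $X_s^\circ$ is the square root of an integer.
\item For each field $\KK$ of odd degree, only finitely many $D\in X_s\cap[1,c]$ generate $\KK$ and are divisible by no prime ramified in $\KK$.
\end{enumerate}
\end{corollaryintro}

For arbitrary $D$ we enlarge the range in which finiteness is known, with an explicit bound.

\begin{theoremintro}[Theorem~\ref{thm:range}]
Let $1\leq c<7/3$. If $D\in X_s$ and $D\leq c$, then every Galois conjugate of $D$ is at most $c\,(1/c-3/7)^{-6}$. Hence only finitely many spherical fusion categories have global dimension at most $c$.
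\end{theoremintro}

We do not prove that $X_s$ is discrete. Above $7/3$ we obtain nothing when every odd ramified prime divides $D$, and we do not decide whether the sequences allowed by (b) can contain infinitely many global dimensions.

As in \cite{Sch}, we work with the congruence representation attached to $\ZC$. The new ingredient is to study the factor $s_q$ of the $S$-matrix at a single prime. When $q\nmid D$, the entries in the first column of $s_q$ lie in an explicit lattice, and unitarity forces them to be among its shortest vectors. The outcome resembles R.\ Brauer's theory of blocks of defect one \cite{Brauer}, and the relation it gives can be seen in the modular data computed in \cite{EG,GM}. The closest earlier argument known to us is that of Y.\ Meng, Schopieray and Z.\ Yu for categories of prime dimension, which uses both Gaussian periods and the integrality of the modular representation at a prime not dividing the dimension \cite[Lemmas 3.1 and 4.1]{MSY}. Our integrality lemma rests on the congruence for traces of rotations behind the Cauchy theorem of \cite{BNRW}. Theorem~\ref{thm:range} combines the method of \cite{Sch} with second Frobenius--Schur indicators. These were played against sums of twists for particular fusion rings in \cite{Larson,Orank3,SWY}.

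Section~\ref{sec:prelim} collects what we need from \cite{Sch,NS}. Sections~\ref{sec:local} and~\ref{sec:int} contain two local estimates and the integrality lemma. The main theorem and its corollaries are proved in Section~\ref{sec:thm} and illustrated in Section~\ref{sec:example}. Section~\ref{sec:range} treats dimensions below $7/3$.

\section{The dimension block}\label{sec:prelim}

Fix a spherical fusion category $\C$ with global dimension $D$. Let $\KK_1$ be the real abelian field generated by the dimensions of the objects of $\C$, let $G_1$ be its Galois group, and put $\KK_0:=\Q(D)\subseteq\KK_1$. Each conjugate of $D$ is the global dimension of a Galois conjugate of $\C$. A nonzero algebraic integer is a \emph{$d$-number} if the ratio of any two of its conjugates is a unit. Formal codegrees are $d$-numbers \cite{Ocodeg}. Thus $D$ is a $d$-number, and so is $D/\dim(X)$ for every simple $X\in\ZC$, because its square is a formal codegree of $\ZC$.

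Let $S$ and $T=\mathrm{diag}(\theta_X)$ be the modular data of $\ZC$, and put $s:=S/D$. They act on the Hilbert space $V$ with orthonormal basis $\ee_X$ indexed by the simple objects. The entries of $S$ are algebraic integers, and $s_{X,\one}=\dim(X)/D$. Let $N$ be an even multiple of the order of $T$, let $\sigma_b$ be the automorphism $\zeta_N\mapsto\zeta_N^b$ of $\Q(\zeta_N)\supseteq\KK_1$, and put
\[
\fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \ft=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad h_b=\begin{pmatrix}b&0\\0&b^{-1}\end{pmatrix}.
\]
The $h_b$ form the \emph{torus}. We use the following results.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item There is a unitary representation $\rho$ of $\SL_2(\Z/N)$ on $V$, with entries in $\Q(\zeta_N)$, such that $\rho(\fs)=s$, $\rho(\ft)=T$ and $\sigma_b(s)=\rho(h_b)s$ \cite{NS,DLN}; see \cite[Section 3]{Sch}.
\item There are distinct simple objects $A_\tau\in\ZC$, $\tau\in G_1$, with trivial twist, such that $A_1=\one$, $s_{A_\tau,\one}=1/\tau(D)$ and $\rho(h_b)^{-1}\ee_{A_\tau}=\ee_{A_{\sigma_b\tau}}$. Moreover $\sum_\tau1/\tau(D)\leq1$. For $\chi\in\widehat{G_1}$, viewed as a Dirichlet character, the vector $w_\chi:=\sum_\tau\chi(\tau)\ee_{A_\tau}$ satisfies $\rho(h_b)w_\chi=\chi(b)w_\chi$, and
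\[
\hat g_1(\chi):=\sum_\tau\frac{\chi(\tau)}{\tau(D)}=\frac{\langle w_{\bar\chi},sw_\chi\rangle}{|G_1|}
\]
has $|\hat g_1(\chi)|^2\leq1/\ff(\chi)$ \cite[Section 2, Lemma 3.1 and Theorem 5.1]{Sch}.
\item Let $\mathcal A$ be any spherical fusion category, with forgetful functor $F:\mathcal Z(\mathcal A)\to\mathcal A$. For $W\in\mathcal A$, a simple $X\in\mathcal Z(\mathcal A)$ and $m\geq1$, the rotation operator $E$ on $\mathrm{Hom}(F(X),W^{\otimes m})$ satisfies $E^m=\theta_X^{-1}$ and
\[
\Tr(E)=\sum_Ys_{X,Y}\,\theta_Y^m\,\dim\mathrm{Hom}(F(Y),W),
\]
where $s$ and $\theta$ refer to $\mathcal Z(\mathcal A)$ \cite[Sections 2 and 5]{NS}. For $X=\one$, $m=2$ and $W$ simple, this trace is the indicator $\nu_2(W)\in\{0,\pm1\}$.
\end{enumerate}

For a prime $p$ with $p^a\,\|\,N$, regard $\Gamma_p:=\SL_2(\Z/p^a)$ as a direct factor of $\SL_2(\Z/N)$. Let $s_p$ and $T_p$ be the images under $\rho$ of the $p$-components of $\fs$ and $\ft$. For $b\in(\Z/p^a)^\times$ we take $h_b\in\Gamma_p$, and we lift $b$ to be $1$ modulo $N/p^a$. The matrix $T_p$ is a power of $T$. Let $P_\zeta$ be the projection onto its $\zeta$-eigenspace. We call a simple object $X$ \emph{$p$-regular} if $T_p\ee_X=\ee_X$, and \emph{$p$-singular} otherwise. Put $C_p:=P_1s_pP_1$. For a character $\alpha$ of $(\Z/p^a)^\times$, let $V_\alpha$ be the space of $T_p$-fixed vectors on which each $h_b$ acts by $\alpha(b)$.
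\begin{enumerate}[label=\textup{(R\arabic*)},resume]
\item $C_p$ maps $V_\alpha$ to $V_{\bar\alpha}$ with norm at most $\ff(\alpha)^{-1/2}$ \cite[Lemma 4.1]{Sch}.
\end{enumerate}

We record two consequences. By (R1), applying $\sigma_b$ to $\rho(g)$ has the same effect as conjugating $g$ by $\mathrm{diag}(b,1)$, since this holds for $g=\fs$ and $g=\ft$. So $s_p$ has entries in $\Q(\zeta_{p^a})$, and
\begin{equation}\label{eq:galois}
\sigma_b(s_p)=\rho(h_b)s_p=s_p\rho(h_b)^{-1}\qquad\text{for }b\in(\Z/p^a)^\times.
\end{equation}
Next, if $p\nmid i$, then the matrix $\fs^{-1}\ft^i\fs=\left(\begin{smallmatrix}1&0\\-i&1\end{smallmatrix}\right)$ lies in $\langle\ft\rangle\,\fs h_{-i}\,\langle\ft\rangle$ inside $\Gamma_p$. Hence
\begin{equation}\label{eq:bruhat}
P_1s_p^{-1}T_p^is_pP_1=C_p\,\rho(h_{-i}).
\end{equation}

\section{The local computation}\label{sec:local}

Fix a prime $p\mid N$. The space $V_1$ consists of the vectors fixed by the upper triangular subgroup $B\subset\Gamma_p$. Let $V_1'\subseteq V_1$ be the subspace fixed by the kernel of $\Gamma_p\to\SL_2(\Z/p)$.

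\begin{lemma}\label{lem:borel}
The operator $C_p$ is self-adjoint on $V_1$. It vanishes on the orthogonal complement of $V_1'$, and its eigenvalues on $V_1'$ lie in $\{1,-1/p\}$.
\end{lemma}

\begin{proof}
On $V_1$, the operator $C_p$ is the average of $\rho$ over $B\fs B$, the set of matrices whose lower left entry is a unit. This set is closed under inversion and is a union of cosets of the kernel of reduction modulo $p$. This proves the first two assertions. On $V_1'$, the operator $(1+pC_p)/(p+1)$ is the average over $\SL_2(\Z/p)$, which is a projection.
\end{proof}

\begin{lemma}\label{lem:singular}
Let $\zeta$ be a root of unity of order $p^j$, where $1\leq j\leq a$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|P_\zeta s_pP_1\|^2\leq p^{-1}+p^{-j}$;
\item $\|P_\zeta s_pv\|^2\leq(p^{-1}+p^{-2})\|v\|^2$ for $v\in V_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $P_\zeta=p^{-a}\sum_{i\bmod p^a}\zeta^{-i}T_p^i$, and the terms with $p\mid i$ add up to $1/p$ times a projection. For $T_p$-fixed $v$, \eqref{eq:bruhat} therefore gives
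\begin{equation}
\|P_\zeta s_pv\|^2\leq p^{-1}\|v\|^2+\langle v,C_pRv\rangle,\qquad R:=p^{-a}\sum_{p\nmid i}\zeta^{-i}\rho(h_{-i}).
\end{equation}
On $V_\alpha$ the operator $R$ is a normalized Gauss sum. It has absolute value $p^{-j/2}$ if $\ff(\alpha)=p^j$, it equals $-1/p$ if $\alpha=1$ and $j=1$, and it vanishes otherwise. By (R4), $C_pR$ has norm at most $p^{-j}$, which proves (a). On $V_1$ the operator $C_pR$ is $0$ or $-C_p/p$, and $-C_p/p\leq p^{-2}$ by Lemma~\ref{lem:borel}. This proves (b).
\end{proof}

\section{Integrality}\label{sec:int}

\begin{lemma}\label{lem:int}
Let $p$ be any prime, and write $N=p^aN'$ with $a\geq0$ and $p\nmid N'$. The factor $\SL_2(\Z/N')$ acts on $V$ by matrices that are integral at every prime above $p$.
\end{lemma}

\begin{proof}
Write $s=s_ps'$ and $T=T_pT'$, and put $R:=sT's^{-1}=s'T's'^{-1}$. The image of $\SL_2(\Z/N')$ is generated by $T'$ and $R$, so it suffices to treat $R$. Fix a prime $\mathfrak p$ of $\Z[\zeta_N]$ above $p$, with uniformizer $\varpi$. Choose a power $m>1$ of $p$ with $p^a\mid m$ and $m\equiv1\pmod{N'}$. Then $T^m=T'$ and $R^m=R$. Put $g:=sT^m$.

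For simple $W\in\ZC$ let $M_W$ be its fusion matrix, with $(X,Y)$-entry the multiplicity of $X$ in $W\otimes Y$. Apply (R3) to $\mathcal A=\ZC$. Its center is $\ZC\boxtimes\ZC^{\mathrm{rev}}$ \cite{Mueger}, with modular data $s\otimes\bar s$ and $T\otimes\bar T$. We find that $(gM_Wg^{-1})_{X,Y}$ is the trace of an operator $E$ on a space of dimension $(M_W^m)_{X,Y}$, where $E^m$ is a root of unity $\xi_{X,Y}$ independent of $W$. Since $\Tr(E)^m\equiv\Tr(E^m)$ modulo $p$, the entry $(gM_Wg^{-1})_{X,Y}$ is an algebraic integer whose $m$-th power is congruent to $\xi_{X,Y}(M_W^m)_{X,Y}$. The matrices $M_W$ commute, and taking $m$-th powers is additive modulo $\mathfrak p$. So for every combination $M=\sum_Wy_WM_W$ with $\mathfrak p$-integral coefficients,
\begin{equation}\label{eq:frob}
\bigl((gMg^{-1})_{X,Y}\bigr)^m\equiv\xi_{X,Y}\,(M^m)_{X,Y}\pmod{\mathfrak p}.
\end{equation}

By the Verlinde formula, the $M_W$ span the matrices that are diagonalized by $s$. Hence $R=\sum_WR_{W,\one}M_W$. Suppose that $R$ is not $\mathfrak p$-integral. Choose $j\geq1$ such that $M:=\varpi^jR$ has $\mathfrak p$-integral coefficients, not all in $\mathfrak p$. Then $M^m=\varpi^{j(m-1)}M\equiv0$, so $gMg^{-1}\equiv0$ by \eqref{eq:frob}. On the other hand, the relation $\fs\ft=\ft^{-1}\fs\ft^{-1}\fs^{-1}$ gives $g=s_pT'^{-1}R^{-1}$, and $s_p$ commutes with $T'$ and $R$. Thus $gMg^{-1}=T'^{-1}MT'$, and $M\equiv0$. This contradicts the choice of $j$.
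\end{proof}

\begin{corollary}\label{cor:int}
If a prime $q\mid N$ does not divide $D$, then the entries of $qs_q$ lie in the ideal $(1-\zeta_{q^a})$ of $\Z[\zeta_{q^a}]$, where $q^a\,\|\,N$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:int}, $s_q$ is integral at all primes not above $q$. Write $s=s_qs'$. By the same lemma, $Ds_q=Ss'^{-1}$ is integral above $q$. As $D$ is a $d$-number, it has the same valuation at all primes above $q$, and this valuation is smaller than that of $q$.
\end{proof}

\section{The theorem and its corollaries}\label{sec:thm}

\begin{theorem}\label{thm:main}
Let $\C$ be a spherical fusion category of global dimension $D$, let $q$ be an odd prime not dividing $D$, and let $t$ be the ramification index of $q$ in $\Q(D)$. Then $t\mid q-1$. For every $\sigma\neq1$ in the inertia group of $q$, the center $\ZC$ has at least $(q-1)/t$ simple objects $X$ with
\begin{equation}
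\dim(X)=\pm\Bigl(1-\frac D{\sigma(D)}\Bigr).
\end{equation}
In particular, $1/D-1/\sigma(D)$ is the reciprocal of a $d$-number.
\end{theorem}

\begin{proof}
We may assume $q\mid N$, say $q^a\,\|\,N$. The inertia group $H\subseteq G_1$ of $q$ is the image of $(\Z/q^a)^\times$, so it is also the Galois group of a subfield $L\subseteq\Q(\zeta_{q^a})$. For now let $t:=|H|$; we will see that $H$ acts faithfully on $\Q(D)$. Write $\Tr$ for the trace from $L$ to $\Q$, and put $z_X:=(s_q)_{X,\one}$. By \eqref{eq:galois} and (R2), $z_X\in L$ and
\begin{equation}\label{eq:conj}
(s_q)_{X,A_\tau}=\tau(z_X),\qquad z_{A_\tau}=\tau(z_\one)\qquad\text{for }\tau\in H.
\end{equation}
Suppose that $T_q$ acts on $\ee_X$ by a root of unity of order $q^j>1$. Lemma~\ref{lem:singular}(a), applied to the row of $X$, gives
\begin{equation}\label{eq:row}
\Tr|z_X|^2\leq\sum_{Y\ q\text{-regular}}|(s_q)_{X,Y}|^2\leq\frac1q+\frac1{q^j}.
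\end{equation}

\noindent\emph{The ramification is tame.} Suppose $q\mid t$ and $z_X\neq0$. By Corollary~\ref{cor:int}, $|qz_X|^2$ is a totally positive algebraic integer different from $1$. Its trace is at least $3t/2$ by Siegel's theorem \cite[Theorem III]{Siegel}. So $\Tr|z_X|^2\geq3/(2q)>1/q+1/q^2$, and \eqref{eq:row} shows that $T_q^q\ee_X=\ee_X$. Hence $s_q\ee_\one$ is fixed by $T_q^q$, and $\ee_\one$ is fixed by the elements $\ft$ and $\left(\begin{smallmatrix}1&0\\q&1\end{smallmatrix}\right)$ of $\Gamma_q$. For $b=1+qx$ we have
\[
\begin{pmatrix}1&0\\q&1\end{pmatrix}\ft^x=\ft^{x/b}\,h_b^{-1}\begin{pmatrix}1&0\\q/b&1\end{pmatrix},
\]
so $h_b$ fixes $\ee_\one$ as well. By (R2), $H$ is then a quotient of $(\Z/q)^\times$, contradicting $q\mid t$. Therefore $t\mid q-1$ and $L\subseteq\Q(\zeta_q)$. Put $k:=(q-1)/t$.

\noindent\emph{The lattice.} The Gaussian periods $\eta_\kappa=\kappa(\eta_1)$, $\kappa\in H$, form an integral basis of $L$. They satisfy $\sum_\kappa\eta_\kappa=-1$, $\eta_\kappa\equiv k\pmod{1-\zeta_q}$ and $\Tr(\eta_\kappa\bar\eta_{\kappa'})=q\delta_{\kappa,\kappa'}-k$. Put $\epsilon_\kappa:=(k-\eta_\kappa)/q$. Then
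\begin{equation}\label{eq:gram}
\sum_\kappa\epsilon_\kappa=1,\qquad\Tr(\epsilon_\kappa\bar\epsilon_{\kappa'})=\frac{\delta_{\kappa,\kappa'}+k}q .
\end{equation}
The numbers $q\epsilon_\kappa$ lie in the prime of $L$ above $q$. They span it, because their span contains $q$ and every $\eta_\kappa-k$. By Corollary~\ref{cor:int} we may write $z_X=\sum_\kappa c_{X,\kappa}\epsilon_\kappa$ with $c_{X,\kappa}\in\Z$, and
\begin{equation}\label{eq:form}
\Tr z_X=\sum_\kappa c_{X,\kappa},\qquad q\,\Tr|z_X|^2=\sum_\kappa c_{X,\kappa}^2+k\,(\Tr z_X)^2.
\end{equation}

\noindent\emph{Traces.} Let $w:=\sum_{\tau\in H}\ee_{A_\tau}\in V_1$. The coordinates of $s_qw$ are the integers $\Tr z_X$. For $\zeta\neq1$, Lemma~\ref{lem:singular}(b) gives $\|P_\zeta s_qw\|^2\leq t(q+1)/q^2<1$, so $P_\zeta s_qw=0$. Thus $w$ is fixed by $T_q$ and by $s_q^{-1}T_qs_q$, hence by all of $\Gamma_q$. In particular $s_qw=w$. So $\Tr z_X=1$ if $X=A_\tau$ for some $\tau\in H$, and $\Tr z_X=0$ otherwise.

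\noindent\emph{Regular objects.} The span of the $\ee_{A_\tau}$, $\tau\in H$, has an orthonormal basis of eigenvectors of the torus of $\Gamma_q$, one for each character of $H$. By (R4),
\[
\sum_{X\ q\text{-regular}}\Tr|z_X|^2=\sum_{\tau\in H}\|C_q\ee_{A_\tau}\|^2\leq1+\frac{t-1}q=\frac{t(1+k)}q .
\]
By \eqref{eq:form}, each of the $t$ objects $A_\tau$ contributes at least $(1+k)/q$ to the left side, so equality holds throughout. It follows that $z_\one$ is one of the $\epsilon_\kappa$, and that $z_X=0$ for every $q$-regular $X$ other than these $A_\tau$. After relabeling the periods we have $z_{A_\kappa}=\epsilon_\kappa$. Since $s_q^{-1}=s_q\rho(h_{-1})$, and $\rho(h_{-1})$ permutes the $\ee_{A_\tau}$ with $\tau\in H$, unitarity also gives
\begin{equation}\label{eq:vanish}
(s_q)_{A_\kappa,Y}=0\qquad\text{for $\kappa\in H$ and $q$-regular }Y\notin\{A_\tau:\tau\in H\}.
\end{equation}

\noindent\emph{Singular objects.} Let $X$ be $q$-singular with $z_X\neq0$. The integers $c_{X,\kappa}$ sum to zero, so $\Tr|z_X|^2\geq2/q$ by \eqref{eq:form}. Hence both inequalities in \eqref{eq:row} are equalities, with $j=1$. This means that $z_X=\epsilon_\kappa-\epsilon_{\kappa'}$ for some $\kappa\neq\kappa'$, and that \eqref{eq:vanish} also holds for the row of $X$. Together with \eqref{eq:conj}, we obtain
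\[
(s_q)_{X,Y}=(s_q)_{A_\kappa,Y}-(s_q)_{A_{\kappa'},Y}\qquad\text{for all $q$-regular }Y.
\]
Now $s\ee_\one=s_q(s'\ee_\one)$, and $s'\ee_\one$ is supported on $q$-regular objects because $s'$ commutes with $T_q$. Therefore
\begin{equation}\label{eq:dim}
\frac{\dim(X)}D=\frac1{\kappa(D)}-\frac1{\kappa'(D)}.
\end{equation}

\noindent\emph{Conclusion.} It remains to see which pairs $\{\kappa,\kappa'\}$ occur. Consider the matrices $\mathbf c=(c_{X,\kappa})$ and $\mathbf E=(\tau(\epsilon_\kappa))_{\kappa,\tau}$. The columns of $\mathbf c\mathbf E$ are the orthonormal vectors $s_q\ee_{A_\tau}$, so $\mathbf c^{\mathrm T}\mathbf c=(\mathbf E\mathbf E^*)^{-1}$. By \eqref{eq:gram}, this inverse has entries $q\delta_{\kappa,\kappa'}-k$. Thus $\sum_Xc_{X,\kappa}c_{X,\kappa'}=-k$ for $\kappa\neq\kappa'$, and each unordered pair occurs for exactly $k$ objects $X$. Since $\dim(X)\neq0$, \eqref{eq:dim} shows that $H$ acts faithfully on $\Q(D)$, so $H$ is the inertia group of $q$ in that field. The theorem follows by taking the pair $\{1,\sigma\}$.
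\end{proof}

\begin{corollary}\label{cor:quadratic}
Let $D\in X_s$ be quadratic with conjugate $D'>D$. Suppose that some odd prime ramified in $\Q(D)$ does not divide $D$; for instance, suppose that an odd prime divides $DD'$ exactly once. Then there is a positive integer $n$ with
\begin{equation}
\frac1D-\frac1{D'}=\frac1{\sqrt n},\qquad\text{that is,}\qquad D=\sqrt n\,(1-\varepsilon^{-1}),
\end{equation}
where $\varepsilon=D'/D$ is a unit of $\Q(D)=\Q(\sqrt n)$.
\end{corollary}

\begin{proof}
The number $(1/D-1/D')^{-2}$ is rational, and it is an algebraic integer by Theorem~\ref{thm:main}. A prime dividing $DD'$ exactly once cannot divide $D$, and it is ramified because $D$ is a $d$-number.
\end{proof}

When the ramification index is larger than two, the differences in Theorem~\ref{thm:main} leave only finitely many possibilities for the ratios of conjugates of $D$.

\begin{theorem}\label{thm:rigid}
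Let $\KK$ be a real abelian field. Let $\Pi$ be a set of odd primes, each with ramification index at least $3$ in $\KK$, whose inertia groups generate $\Gal(\KK/\Q)$. Then the numbers $D\in X_s$ that generate $\KK$ and are divisible by no prime of $\Pi$ fall into finitely many classes modulo $\Q^\times$. Only finitely many of them lie below any given $c$.
\end{theorem}

\begin{proof}
The inertia group of $q\in\Pi$ is cyclic. Let $\sigma$ be a generator, and put $x_i:=1/\sigma^i(D)$. Then $x_0,x_1,x_2$ are positive and distinct, and their ratios are units. By Theorem~\ref{thm:main}, $\lambda:=(x_0-x_1)/(x_1-x_2)$ is a unit too. Thus
\begin{equation}\label{eq:unit}
\frac{x_0}{x_1}-\lambda+\lambda\frac{x_2}{x_1}=1
\end{equation}
is an equation in three units of $\KK$. By \cite{Evertse,vdPS}, the equation $u_1+u_2+u_3=1$ has finitely many solutions in units of $\KK$ for which no subsum of the left side vanishes. We check that \eqref{eq:unit} has no vanishing subsum.
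\begin{itemize}
\item If the last two terms cancel, then $x_1=x_2$.
\item If the first and last terms cancel, then $\lambda=-1$ and $x_0=x_2$.
\item If the first two terms cancel, then $x_0/x_1=\lambda=x_1/x_2$. So $\lambda$ is positive and fixed by $\sigma$. The product of its images under $\langle\sigma\rangle$ is $1$, so $\lambda=1$ and $x_0=x_1$.
\end{itemize}
Hence $D/\sigma(D)$ lies in a finite set depending only on $\KK$. These $\sigma$ generate the Galois group, so the tuple $(D/\tau(D))_{\tau}$ also has finitely many possibilities. This tuple determines $D$ modulo $\Q^\times$. If moreover $D\leq c$, then all conjugates of the algebraic integer $D$ are bounded.
\end{proof}

\begin{corollary}\label{cor:odd}
Let $\KK$ have odd degree. Only finitely many $D\in X_s\cap[1,c]$ generate $\KK$ and are divisible by no prime ramified in $\KK$.
\end{corollary}

\begin{proof}
We may assume that $\KK$ is abelian. Then $2$ is unramified, and all ramification indices are odd. The inertia groups generate $\Gal(\KK/\Q)$ because $\Q$ has no unramified extension. Apply Theorem~\ref{thm:rigid}.
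\end{proof}

\begin{corollary}\label{cor:limit}
Only finitely many $D\in X_s^\circ\cap[1,c]$ have degree at least $3$. Every limit point of $X_s^\circ$ is the square root of an integer, and can be approached only from below.
\end{corollary}

\begin{proof}
Let $D\in X_s^\circ\cap[1,c]$. All nontrivial characters of $\Q(D)$ have the same conductor $\ff$, so every ramified prime is totally ramified. Fourier inversion and \eqref{eq:sch} give $|1/D-1/\tau(D)|\leq2/\sqrt{\ff}$ for all $\tau$. If $\ff\geq16c^2$, then all conjugates of $D$ are at most $2c$, and so is its degree, by the inequality $\sum_\tau1/\tau(D)\leq1$ of (R2). This leaves finitely many $D$. There are finitely many fields with $\ff<16c^2$, and Theorem~\ref{thm:rigid} applies to each of degree at least $3$, with $\Pi$ a single prime.

Now let distinct elements $D$ of $X_s^\circ$ converge to $D_\infty$. Almost all of them are quadratic, and their conjugates $D'$ tend to infinity. The integers $n$ of Corollary~\ref{cor:quadratic} then converge to $D_\infty^2$, so they are eventually constant, and $D<\sqrt n$.
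\end{proof}

\begin{note}
Each number is the global dimension of only finitely many fusion categories \cite[Theorem 5.1.1]{Oremarks}. So the finiteness statements above hold for categories up to equivalence as well as for their dimensions.
\end{note}

\section{Examples}\label{sec:example}

Let $q\geq5$ be prime and $\C=\C(\mathfrak{sl}_2,q-2)_{\mathrm{ad}}$. The conjugates of $1/D$ are the numbers $\frac4q\sin^2(\pi i/q)$. Here $q\nmid D$, $t=(q-1)/2$ and $k=2$. The center is $\C\boxtimes\C^{\mathrm{rev}}$, and \eqref{eq:dim} becomes
\[
\frac4q\sin\frac{\pi(i+j)}q\,\sin\frac{\pi(i-j)}q=\frac4q\sin^2\frac{\pi i}q-\frac4q\sin^2\frac{\pi j}q .
\]
The two objects belonging to a pair of conjugates are exchanged by swapping the two factors of the center.

The extended Haagerup categories have global dimension of norm $5^3\cdot13^2$ \cite[Section 6]{MSY}, in the cubic field of conductor $13$. With $q=13$ we have $t=3$ and $k=4$. The proof of Theorem~\ref{thm:main} produces twelve $13$-singular objects, four for each pair of conjugates, in agreement with \cite{GM}.

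The hypothesis $q\nmid D$ cannot be relaxed to $q^2\nmid D$. The Yang--Lee category has $1/D_1=\frac12(1+1/\sqrt5)$, and a conjugate of the even part of 2D2 has $1/D_3=\frac12(\frac12+1/\sqrt5)$ \cite[Section 6]{Sch}. Each satisfies Corollary~\ref{cor:quadratic} with $n=5$. Their Deligne product has $D=20\phi^{-4}$, which $5$ divides exactly once, and $1/D-1/D'=3/(4\sqrt5)$ is not the reciprocal of an algebraic integer.

\section{Spherical fusion categories of dimension below $7/3$}\label{sec:range}

This section makes no assumption on the primes dividing $D$, and does not use Sections~\ref{sec:int} and~\ref{sec:thm}.

\begin{theorem}\label{thm:range}
Let $1\leq c<7/3$. If $D\in X_s$ and $D\leq c$, then every Galois conjugate of $D$ is at most $c\,(1/c-3/7)^{-6}$. Only finitely many spherical fusion categories have global dimension at most $c$.
\end{theorem}

Replacing the category by a Galois conjugate, we assume from now on that $D=\dim(\C)$ is the \emph{largest} of its conjugates, that $D>c$, and that $\sigma(D)\leq c$ for some $\sigma\in G_1$. Put $d:=|G_1|$ and $x_\tau:=1/\tau(D)$. We first isolate the two fields that need a new argument.

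\begin{lemma}\label{lem:fields}
Unless $\KK_1$ is $\Q(\sqrt5)$ or the cubic field of conductor $7$, we have $x_\sigma-x_1<3/7$.
\end{lemma}

\begin{proof}
Give each nontrivial $\chi\in\widehat{G_1}$ the weight $1/\ff(\chi)$, and the trivial character the weight $0$. By Parseval's identity and (R2), $\frac12(x_\sigma-x_1)^2$ is at most the average weight. Since $2/11<(3/7)^2$, it suffices to show that the average is at most $1/11$.

The even characters of conductor less than $11$ lie in four groups, with conductors $5,7,8,9$ and orders $2,3,2,3$. Let $\Xi$ be the product of those groups that are contained in $\widehat{G_1}$. Every character outside $\Xi$ has weight at most $1/11$. The total weight of $\Xi$ is one less than the product of the corresponding numbers $\frac65,\frac97,\frac98,\frac{11}9$. Checking the sixteen cases, the average over $\Xi$ is at most $19/210<1/11$, except when $\Xi$ is the single group of conductor $5$ or $7$. In those two cases $\Xi$ has a nontrivial coset in $\widehat{G_1}$, by hypothesis.
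\begin{itemize}
\item For conductor $5$, some member of the coset has conductor divisible by $5$, hence at least $15$. The average over $\Xi$ and the coset is at most $\frac14(\frac15+\frac1{11}+\frac1{15})<\frac1{11}$.
\item For conductor $7$, two members have conductor divisible by $7$, hence at least $21$. The average is at most $\frac16(\frac27+\frac1{11}+\frac2{21})<\frac1{11}$.\qedhere
\end{itemize}
\end{proof}

For the two remaining fields we use a second matrix coefficient of $\rho$, namely
\[
u:=\langle\ee_\one,s^{-1}T^2s\,\ee_\one\rangle=\frac1{D^2}\sum_X\dim(X)^2\theta_X^2 .
\]

\begin{lemma}\label{lem:nu}
The number $u$ is real, and $|u|\leq(c/D)^{1/(2d)}$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $\C$. Multiplying the formula for $\nu_2(W)$ in (R3) by $\dim(W)$ and summing over the simple objects $W\in\C$ gives $Du=\sum_W\nu_2(W)\dim(W)$. By the Cauchy--Schwarz inequality, $|u|\leq(r/D)^{1/2}$. Each $\dim(W)$ is a nonzero algebraic integer, so H\"older's inequality gives
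\[
r\leq\sum_W\prod_{\tau\in G_1}|\tau(\dim W)|^{2/d}\leq\prod_{\tau\in G_1}\tau(D)^{1/d}\leq c^{1/d}D^{1-1/d}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:two}
If $\KK_1$ is $\Q(\sqrt5)$ or the cubic field of conductor $7$, then $x_\sigma-\frac57x_1-\frac17u\leq\frac37$.
\end{lemma}

\begin{proof}
Take $p=2$ in the notation $V_1'\subseteq V_1$ of Section~\ref{sec:local}. The characters $\chi\in\widehat{G_1}$ have odd conductor, so every $w_\chi$ lies in $V_1$. Let $E$ be the compression of $s_2^{-1}T_2^2s_2$ to $V_1$. It is the identity on $V_1'$, and a contraction on the orthogonal complement of $V_1'$, where $C_2$ vanishes. By Lemma~\ref{lem:borel}, for $y,y'\in\mathbb C$,
\begin{equation}\label{eq:norm}
\|yC_2-y'E\|\leq\max\bigl(|y-y'|,\ |\tfrac12y+y'|,\ |y'|\bigr)\qquad\text{on }V_1.
\end{equation}
Let $C'$ be the product of the $C_p$ over the odd primes $p\mid N$. It commutes with $C_2$ and $E$. By (R4), $C'w_\chi$ is a $\bar\chi$-eigenvector for the odd part of the torus, and $\|C'w_\chi\|\leq\ff(\chi)^{-1/2}\|w_\chi\|$. Expand $\ee_\one=\frac1d\sum_\chi w_\chi$, and apply \eqref{eq:bruhat} with $i=2$ at each odd prime. Since $\chi$ is even, we get
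\[
u=\frac1{d^2}\sum_\chi\chi(2)\langle w_{\bar\chi},C'Ew_\chi\rangle,\qquad
x_\tau=\frac1{d^2}\sum_\chi\bar\chi(\tau)\langle w_{\bar\chi},C'C_2w_\chi\rangle ,
\]
where the second formula is Fourier inversion of (R2). Therefore
\begin{equation}\label{eq:lp}
x_\sigma-\tfrac57x_1-\tfrac17u=\frac1d\sum_\chi\frac{\langle w_{\bar\chi},C'Y_\chi w_\chi\rangle}{d},\qquad Y_\chi:=\bigl(\bar\chi(\sigma)-\tfrac57\bigr)C_2-\tfrac17\chi(2)E .
\end{equation}
We bound the real part of each summand, recalling that $\|w_\chi\|^2=d$.

For the trivial character we work on the vectors fixed by $T$ and the whole torus. By Lemma~\ref{lem:borel}, $C'$ is self-adjoint there with spectrum in $[-\frac13,1]$, and the self-adjoint part of $Y_1=\frac27C_2-\frac17E$ has spectrum in $[-\frac27,\frac17]$. These operators commute, so the summand has real part at most $\frac17$.

For $\chi\neq1$ the summand has absolute value at most $\ff(\chi)^{-1/2}\|Y_\chi\|$.
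\begin{itemize}
\item For $\Q(\sqrt5)$ we have $\chi(\sigma)=\chi(2)=-1$, and \eqref{eq:norm} gives $\|Y_\chi\|\leq\frac{11}7$. So \eqref{eq:lp} is at most $\frac1{14}(1+11/\sqrt5)<\frac37$.
\item For the cubic field, $\omega:=\chi(2)$ and $\bar\chi(\sigma)$ are primitive cube roots of unity. The last two entries of the maximum in \eqref{eq:norm} are at most $1$. The first is $\frac17|6\omega-5|=\frac17\sqrt{91}$ or $\frac17|8\omega+12|=4/\sqrt7$. So $\|Y_\chi\|\leq4/\sqrt7$, and \eqref{eq:lp} is at most $\frac13(\frac17+2\cdot\frac47)=\frac37$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
We have $x_\sigma\geq1/c$ and $x_1=1/D\leq(c/D)^{1/6}$. For the two exceptional fields $d\leq3$, so $|u|\leq(c/D)^{1/6}$ by Lemma~\ref{lem:nu}. In all cases, Lemmas~\ref{lem:fields} and~\ref{lem:two} give
\[
\frac1c-\frac37\leq\Bigl(\frac cD\Bigr)^{1/6},
\]
which is the stated bound. It also holds trivially when the largest conjugate is at most $c$. The degree of $D$ is at most $D$, because $\sum_\tau x_\tau\leq1$. So finitely many dimensions remain, and each belongs to finitely many categories \cite[Theorem 5.1.1]{Oremarks}.
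\end{proof}

\begin{note}
The interval $[\sqrt5,7/3)$ meets $X_s$. It contains $9/(4\sin^2(4\pi/9))\approx2.31996$, the dimension of a Galois conjugate of $\C(\mathfrak{sl}_2,7)_{\mathrm{ad}}$.
\end{note}

\begin{thebibliography}{99}
\small

\bibitem{Brauer} R.~Brauer. On groups whose order contains a prime number to the first power I. \emph{Amer. J. Math.}, 64:401--420, 1942.

\bibitem{BNRW} P.~Bruillard, S.-H.~Ng, E.~C.~Rowell, and Z.~Wang. Rank-finiteness for modular categories. \emph{J. Amer. Math. Soc.}, 29(3):857--881, 2016.

\bibitem{DLN} C.~Dong, X.~Lin, and S.-H.~Ng. Congruence property in conformal field theory. \emph{Algebra Number Theory}, 9(9):2121--2166, 2015.

\bibitem{ENO} P.~Etingof, D.~Nikshych, and V.~Ostrik. On fusion categories. \emph{Ann. of Math. (2)}, 162(2):581--642, 2005.

\bibitem{EG} D.~E.~Evans and T.~Gannon. The exoticness and realisability of twisted Haagerup--Izumi modular data. \emph{Comm. Math. Phys.}, 307(2):463--512, 2011.

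\bibitem{Evertse} J.-H.~Evertse. On sums of $S$-units and linear recurrences. \emph{Compositio Math.}, 53(2):225--244, 1984.

\bibitem{GM} T.~Gannon and S.~Morrison. Modular data for the extended Haagerup subfactor. \emph{Comm. Math. Phys.}, 356(3):981--1015, 2017.

\bibitem{Larson} H.~K.~Larson. Pseudo-unitary non-self-dual fusion categories of rank 4. \emph{J. Algebra}, 415:184--213, 2014.

\bibitem{MSY} Y.~Meng, A.~Schopieray, and Z.~Yu. Fusion categories of prime global dimension. arXiv:2612.46733.

\bibitem{Mueger} M.~M\"uger. From subfactors to categories and topology II. The quantum double of tensor categories and subfactors. \emph{J. Pure Appl. Algebra}, 180(1--2):159--219, 2003.

\bibitem{NS} S.-H.~Ng and P.~Schauenburg. Congruence subgroups and generalized Frobenius--Schur indicators. \emph{Comm. Math. Phys.}, 300(1):1--46, 2010.

\bibitem{Ocodeg} V.~Ostrik. On formal codegrees of fusion categories. \emph{Math. Res. Lett.}, 16(5):895--901, 2009.

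\bibitem{Orank3} V.~Ostrik. Pivotal fusion categories of rank 3. \emph{Mosc. Math. J.}, 15(2):373--396, 2015.

\bibitem{Oremarks} V.~Ostrik. Remarks on global dimensions of fusion categories. In \emph{Tensor categories and Hopf algebras}, Contemp. Math. 728, pages 169--180. Amer. Math. Soc., 2019. arXiv:1804.08761.

\bibitem{vdPS} A.~J.~van der Poorten and H.~P.~Schlickewei. Additive relations in fields. \emph{J. Austral. Math. Soc. Ser. A}, 51(1):154--170, 1991.

\bibitem{Sch} A.~Schopieray. The dimension block of a spherical fusion category. arXiv:2609.35287.

\bibitem{SWY} A.~Schopieray, Y.~Wang, and Z.~Yu. Stretched near-groups. arXiv:2611.11240.

\bibitem{Siegel} C.~L.~Siegel. The trace of totally positive and real algebraic integers. \emph{Ann. of Math. (2)}, 46:302--312, 1945.

\end{thebibliography}

\end{document}
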